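\documentclass{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcN}{{\tilde{\mathcal{N}}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathrm{H}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\cK}{\check{K}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\eul}{eul}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
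\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Green functions inside microlocal stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the characteristic cycles of the simple summands of the Springer sheaf with Green functions, uniformly in all Lie types. At a distinguished nilpotent element, the homology of the Springer fiber embeds in a module that computes the microlocal multiplicities, and the cohomology is a quotient of that module. Consequently, on the boundary of the support of a summand, the microlocal multiplicity at a distinguished orbit is at least twice the dimension of the stalk. The same holds for conical symplectic resolutions whose nonconstant homogeneous functions all have larger weight than the symplectic form.
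\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $G$ be a connected complex reductive group, with Lie algebra $\fg$, Weyl group $W$, flag variety $\cB$, and nilpotent cone $\cN$. The Springer correspondence attaches a simple perverse sheaf $\IC_\chi$ on $\cN$ to each $\chi \in \Irr(W)$. Its stalk at $e$ is recorded by the Green polynomial
\[
P_{\chi,e}(t) = \sum_i \dim \Hom_W\bigl(V_\chi, \bH^{2i}(\cB_e)\bigr)\, t^i,
\]
where $\cB_e$ is the Springer fiber. These polynomials are computed by the Lusztig--Shoji algorithm~\cite{lus:cs5}. Achar~\cite{ach} rederived that algorithm from an exact functor $\Phi$, given by hyperbolic localization at the origin. The rank of $\Phi(\IC_\chi)$ is $\dim V_\chi$, and this is also the multiplicity of the cotangent fiber at $0$ in the characteristic cycle of $\IC_\chi$.

This paper concerns the corresponding multiplicities at the other orbits. For the orbit $\cO$ of $e$, let $m_\cO(\IC_\chi)$ be the multiplicity of the conormal bundle of $\cO$ in the characteristic cycle of $\IC_\chi$. We collect these numbers in a representation of $W$,
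\[
M_e = \bigoplus_{\chi \in \Irr(W)} V_\chi^{\oplus m_\cO(\IC_\chi)},
\]
which is isomorphic to the microlocal stalk of the Springer sheaf along $\cO$. Using torus actions, Evens and Mirkovi\'c~\cite{em} showed that in type $A$ the multiplicities are Kostka numbers, so that $M_e \simeq \bH^\bullet(\cB_e)$; see also~\cite[\S 6]{mcg}. Their method reduces the general problem to distinguished elements, where no torus is left to act. We show that at these elements the Green polynomials still occur in $M_e$, and that they occur twice.

\begin{thm}\label{thm:main}
Let $e \in \cN$, and let $L$ be a Levi subgroup in whose Lie algebra $e$ is distinguished. Let $\cB_e^L$ be the Springer fiber for $L$, and put $d = \dim \cB^L_e$. Then $M_e$ has a subrepresentation isomorphic to
\begin{equation}\label{eqn:main}
\bH^\bullet(\cB_e) \oplus \Ind_{W_L}^W \Bigl( \bigoplus_{i < d} \bH^{2i}(\cB^L_e) \Bigr).
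\end{equation}
In particular, if $e$ is distinguished in $\fg$ and the support of $\IC_\chi$ is not $\overline{\cO}$, then
\begin{equation}\label{eqn:double}
m_\cO(\IC_\chi) \ge 2\,P_{\chi,e}(1).
\end{equation}
\end{thm}

For $d \le 1$, the representation~\eqref{eqn:main} is all of $M_e$, so the constant $2$ is optimal. For $d \ge 2$ we obtain only a lower bound. Thus we fall short of a formula for the characteristic cycles in all types, and we do not treat sheaves outside the Springer correspondence.

Theorem~\ref{thm:main} is deduced from a statement about symplectic resolutions. The notation is explained in Section~\ref{subsect:conical}. In brief, $\pi: X \to V$ is a conical symplectic resolution followed by an embedding in a vector space, $\bA = \pi_*\C_X[\dim X]$, and $\bH_0^\bullet(X)$ is cohomology with support in $\pi^{-1}(0)$.

\begin{thm}\label{thm:general}
Assume that every coordinate on $V$ has weight strictly larger than that of the symplectic form. Then there are a finite-dimensional $\End(\bA)$-module $M$ and homomorphisms
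\[
\bH^\bullet_0(X) \overset{\sigma}{\longrightarrow} M \overset{\rho}{\longrightarrow} \bH^\bullet(X)
\]
with the following properties.
\begin{enumerate}
\item For every idempotent $\varepsilon \in \End(\bA)$, we have $\dim \varepsilon M = m_0(\varepsilon\bA)$.
\item The map $\sigma$ is injective, $\rho$ is surjective, and $\rho\sigma$ is the map that forgets supports.
\end{enumerate}
If $F$ is a direct summand of $\bA$ with no nonzero summand supported at $0$, then $m_0(F) \ge 2 \dim \bH^\bullet(F_0)$.
\end{thm}

The module $M$ is the fiber, at a generic covector, of the associated graded of the Hodge module underlying $\bA$. It is computed by a deformation of the Hodge cohomology of $X$. The symplectic form identifies $\Omega^p_X$ with $\Omega_X^{\dim X - p}$, and this gives a second grading, which the deformation strictly raises. The cohomology of $X$ lies at the bottom of this grading and cannot be cancelled. Dually, cohomology with supports lies at the top.

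The exchange of $\Omega^p_X$ and $\Omega_X^{\dim X-p}$ is familiar from Kaledin's vanishing theorems~\cite{kal} and from the work of Shen and Yin on Lagrangian fibrations~\cite{sy}. Heuristically, it turns our complex into the Carrell--Lieberman complex~\cite{cl} of a Hamiltonian vector field. In the Springer setting, the associated graded module is closely related to the one studied by Ginzburg in~\cite{gin:iso}.

Sections~\ref{sect:weights}--\ref{sect:koszul} contain the proof of Theorem~\ref{thm:general}. In Section~\ref{sect:green} we deduce Theorem~\ref{thm:main}, determine when the microlocal multiplicities equal the values of Green polynomials at $1$, and bound some local Euler obstructions.

\section{Preliminaries}
\label{sect:prelim}

\subsection{General conventions}

Varieties are complex, and constructible sheaves have complex coefficients. We write $\eul$ for Euler characteristics. When $\Gm$ acts on a variety, a function or differential form $s$ has \emph{weight} $k$ if $t^*s = t^k s$ for all $t \in \Gm$.

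Let $F$ be a perverse sheaf on a smooth variety, constructible for a Whitney stratification. Its characteristic cycle is the cycle of the associated graded of any good filtration on the corresponding $\mathscr{D}$-module. We write $m_Z(F)$ for the multiplicity of the conormal bundle of a stratum $Z$. A conormal covector at $z \in Z$ is \emph{nondegenerate} if it does not lie in the closure of the conormal bundle of another stratum.

Let $S$ be a normal slice to $Z$ at $z$, and let $f$ be a function on $S$ with $f(z) = 0$ and $df_z$ nondegenerate. The \emph{complex link} $\mathcal{L}$ is the intersection of a small closed ball in $S$ with a nearby nonzero fiber of $f$. We use the standard formulas (see~\cite{gin:cv})
\begin{equation}\label{eqn:link}
m_Z(F) = m_z\bigl(F|_S[-\dim Z]\bigr) = (-1)^{\dim Z}\bigl(\eul(F_z) - \eul(\mathcal{L},F)\bigr).
\end{equation}

\subsection{Conical resolutions}
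\label{subsect:conical}

Let $V$ be a vector space with a linear action of $\Gm$, and let $x_1, \ldots, x_N$ be linear coordinates of weights $w_1, \ldots, w_N > 0$. Let $X$ be a smooth connected $\Gm$-variety of dimension $2n$, with an algebraic symplectic form $\omega$ of weight $l > 0$. Let $\pi: X \to V$ be an equivariant projective morphism, and put $X_0 = \pi^{-1}(0)$. We require the following.
\begin{enumerate}
\item[(R1)] The map $\pi$ is semismall.
\item[(R2)] For each component $C$ of the smooth projective variety $X^{\Gm}$, we have $\bH^q(C,\Omega^p_C) = 0$ unless $p = q$.
\item[(R3)] If $p_1, p_2$ are maps from a smooth variety to $X$ with $\pi p_1 = \pi p_2$, then $p_1^*\omega = p_2^*\omega$.
\end{enumerate}
By~\cite[\S 2]{kal}, together with~\cite{bb} for (R2), these conditions hold when $\pi$ is a conical symplectic resolution of a normal closed subvariety of $V$. For the case needed in Theorem~\ref{thm:main}, they are checked in Section~\ref{subsect:springer}.

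By (R1) and the decomposition theorem, $\bA = \pi_*\C_X[2n]$ is a semisimple perverse sheaf. Put $\cA = \End(\bA)$. This algebra has a basis indexed by the $2n$-dimensional components $Z$ of $X \times_V X$~\cite[\S 8.9]{cg}. To describe the basis element $[Z]$, choose a projective resolution $\tilde Z \to Z$, with projections $p_1, p_2: \tilde Z \to X$. Then $[Z]$ is the restriction map along $p_1$ followed by the Gysin map along $p_2$:
\begin{equation}\label{eqn:corr}
\pi_*\C_X \to \pi_*p_{1*}\C_{\tilde Z} = \pi_*p_{2*}\C_{\tilde Z} \to \pi_*\C_X .
\end{equation}
The subscript $0$, as in $\bH^\bullet_0(X)$ or $\bH^\bullet_0(X,\Omega^p)$, means cohomology with support in $X_0$.

\subsection{Hodge modules}
\label{subsect:hodge}

We recall what we need from Saito's theory~\cite{sai:mhp,sai:mhm}. The sheaf $\bA$ underlies a Hodge module. Let $\cM$ be the space of global sections of the corresponding left $\mathscr{D}$-module on $V$, with its Hodge filtration. This filtration is good, and $\Gm$ acts on $\cM$ preserving it. The maps in~\eqref{eqn:corr} lift to the derived category of mixed Hodge modules, so $\cA$ acts on $\cM$ by filtered endomorphisms. These commute with $\Gm$, because $\Gm$ preserves each $Z$.

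The associated graded $\gr\cM$ is a finitely generated module over $\C[T^*V] = \C[x_1,\ldots,x_N,\xi_1,\ldots,\xi_N]$. The graded de Rham complex of $\cM$ is the Koszul complex
\[
K = \Lambda^\bullet\langle dx_1, \ldots, dx_N\rangle \otimes \gr\cM,
\qquad
\partial_0 = \sum_i dx_i \otimes \xi_i,
\]
placed in degrees $-N, \ldots, 0$. The filtration index splits it as a direct sum of complexes $K = \bigoplus_p K(p)$. Multiplication by $dx_i$ carries $K(p)$ to $K(p+1)$. Since the Hodge filtration is bounded below,
\begin{equation}\label{eqn:bounded}
K(p) = 0 \qquad \text{for $p \gg 0$.}
\end{equation}
By strictness of projective direct images, the filtered de Rham complex of $\cM$ is filtered quasi-isomorphic to $R\Gamma(X,\Omega_X^\bullet)[2n]$, filtered by the degree of forms. We normalize $p$ so that this gives equivariant isomorphisms
\[
K(p) \simeq R\Gamma(X,\Omega^p_X)[2n-p]
\]
in the derived category of $\C[V]$-modules.

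Let $\fm = (x_1, \ldots, x_N)$, and let
\[
\cK = K \otimes_{\C[V]} \bigotimes_i \bigl(\C[V] \to \C[V][x_i^{-1}]\bigr)
\]
be the \v{C}ech complex computing local cohomology at $\fm$. We again write $\partial_0$ for its total differential. It has a decomposition $\cK = \bigoplus_p \cK(p)$ satisfying~\eqref{eqn:bounded}, and there is a natural map $\iota: \cK \to K$. We have
\begin{equation}\label{eqn:kcoh}
\bH^k(K(p)) \simeq \bH^{2n+k-p}(X,\Omega^p),
\qquad
\bH^k(\cK(p)) \simeq \bH_0^{2n+k-p}(X,\Omega^p).
\end{equation}
In particular, $\cA$ acts on the groups on the right.

Finally, the graded de Rham functor takes restriction maps between smooth varieties to pullback of forms~\cite{sai:mhc}, and it commutes with duality. So $[Z]$ acts in~\eqref{eqn:kcoh} as $p_{2*}p_1^*$, where the trace map $p_{2*}$ is Grothendieck dual to $p_2^*$.

\subsection{Springer correspondence and Slodowy slices}
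\label{subsect:springer}

Let $\mu: \tcN \to \cN$ be the Springer resolution, and write
\[
\mu_*\C_{\tcN}[\dim \cN] \simeq \bigoplus_{\chi \in \Irr(W)} \IC_\chi \otimes V_\chi .
\]
We normalize the correspondence so that the trivial representation gives the constant sheaf on $\cN$. Springer fibers have no odd cohomology~\cite{dlp}, and all orbits have even dimension. Hence
\begin{equation}\label{eqn:stalk}
\eul\bigl((\IC_\chi)_e\bigr) = \dim \bH^\bullet\bigl((\IC_\chi)_e\bigr) = P_{\chi,e}(1).
\end{equation}
The representation $V_\chi$ occurs in the top cohomology of $\cB_e$ exactly when the support of $\IC_\chi$ is $\overline{\cO}$. In that case it occurs in no other degree.

Let $(e,h,e^-)$ be an $\mathfrak{sl}_2$-triple, and let $\lambda$ be the cocharacter with derivative $h$. Put $S = e + \ker \ad e^-$ and $X = \mu^{-1}(S)$. We regard $S$ as a vector space with origin $e$. The variety $X$ is smooth and connected, and the symplectic form of $\tcN$ restricts to a symplectic form on it~\cite[\S 2]{gin:hc}. Let $\Gm$ act on $S$ by $t \cdot x = t^2\Ad(\lambda(t)^{-1})x$, and compatibly on $X$. Then $l = 2$, and the weights $w_i$ are the numbers $2+k$, where $k$ runs over the eigenvalues of $\ad h$ on the centralizer $\fg_e$. Therefore
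\begin{equation}\label{eqn:dist}
\text{if $\fg$ is semisimple and $e$ is distinguished, then $w_i > l$ for all $i$.}
\end{equation}

The map $X \to S$ satisfies (R1), because $\mu$ is semismall and $S$ is transverse to the orbits. The fixed locus is $\cB_e^\lambda$, whose cohomology is spanned by algebraic classes~\cite[\S 3]{dlp}. This gives (R2). Lastly, the Steinberg variety is a union of Lagrangian subvarieties of $\tcN \times \tcN$ for the form $\omega \boxplus (-\omega)$, so all its subvarieties are isotropic~\cite[\S\S 1.3, 3.3]{cg}. This gives (R3).

\section{Weights of Differential Forms}
\label{sect:weights}

Throughout this section and the next two, $\pi: X \to V$ is as in Section~\ref{subsect:conical}. We first locate the topological cohomology of $X$ inside its Hodge cohomology.

\begin{lem}\label{lem:weights}
All weights of $\bH^q(X,\Omega^r)$ are nonnegative, and the weight-zero part vanishes unless $q = r$. Moreover, $\bH^q(X,\Omega^r) = 0$ if $q + r > 2n$.
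\end{lem}
\begin{proof}
The last assertion follows from~\eqref{eqn:kcoh}, since $K$ lies in degrees ${}\le 0$.

Since $\pi$ is proper and $V$ is contracted to $0$, every point of $X$ has a limit as $t \to 0$. So $X$ is the union of the attracting sets $X_C$ of the components $C$ of $X^{\Gm}$. Each $X_C$ is smooth and is an affine space bundle over $C$~\cite{bb}. As $X$ is quasi-projective, the $X_C$ can be ordered so that each is closed in the union of itself and its predecessors, and these unions are open. By the long exact sequences of local cohomology, it suffices to prove the first two assertions for each group $\bH^q_{X_C}(X,\Omega^r)$.

Write $TX|_C = TC \oplus T_+ \oplus T_-$, where $T_+$ is tangent to the attracting directions. Let $c$ be the rank of $T_-$. Sections of $T_+^*$ and of $T_-$ have strictly positive weights.

The local cohomology sheaves of $\Omega^r$ along $X_C$ vanish outside degree $c$. The one in degree $c$ has a filtration with quotients $\Omega^r|_{X_C} \otimes \det \mathsf{N} \otimes \Sym^j \mathsf{N}$, where $\mathsf{N}$ is the normal bundle of $X_C$. Push it forward along the affine map $X_C \to C$, and filter further by order of vanishing along $C$. The resulting quotients are sums of bundles
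\[
\Omega^a_C \otimes \Lambda^b T_+^* \otimes \bigl(\Lambda^{b'}T_-^* \otimes \det T_-\bigr) \otimes \Sym^i T_+^* \otimes \Sym^j T_-,
\qquad a + b + b' = r,
\]
and only finitely many of them contribute to a given weight.

The factor in parentheses is $\Lambda^{c-b'}T_-$. So all weights are nonnegative, and weight zero occurs only for $b = i = j = 0$ and $b' = c$. The weight-zero part of $\bH^q_{X_C}(X,\Omega^r)$ is therefore $\bH^{q-c}(C,\Omega_C^{r-c})$. By (R2), it vanishes unless $q = r$.
\end{proof}

\begin{cor}\label{cor:dual}
All weights of $\bH^q_0(X,\Omega^r)$ are nonpositive, and the weight-zero part vanishes unless $q = r$. Moreover, $\bH^q_0(X,\Omega^r) = 0$ if $q + r < 2n$.
\end{cor}
\begin{proof}
Combine Grothendieck duality for $\pi$ with graded local duality on $V$. This identifies $\bH^q_0(X,\Omega^r)$ with the graded dual of $\bH^{2n-q}(X,\Omega^{2n-r})$. Now apply Lemma~\ref{lem:weights}.
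\end{proof}

\begin{prop}\label{prop:zero}
The groups $\bH^\bullet(X)$ and $\bH^\bullet_0(X)$ vanish in odd degrees. There are isomorphisms of $\cA$-modules
\[
\bH^r(X,\Omega^r)^{\Gm} \simeq \bH^{2r}(X),
\qquad
\bH^r_0(X,\Omega^r)^{\Gm} \simeq \bH_0^{2r}(X),
\]
compatible with the maps that forget supports.
\end{prop}
\begin{proof}
Consider the Hodge--de Rham spectral sequences of $X$, with and without supports. They come from the filtered de Rham complex of $\cM$, so they are equivariant for $\cA$ and for $\Gm$. They converge to $\bH_0^\bullet(X)$ and $\bH^\bullet(X)$, on which $\Gm$ acts trivially. We may therefore replace them by their weight-zero parts. By Lemma~\ref{lem:weights} and Corollary~\ref{cor:dual}, the first pages are then concentrated on the diagonal, and the result follows.
\end{proof}

\section{Action of the Convolution Algebra}
\label{sect:conv}

We next use the symplectic form to move the classes found in Proposition~\ref{prop:zero} into degree $0$ of the complexes $K$ and $\cK$. To keep track of the individual summands of $\bA$, we must do this $\cA$-linearly.

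\begin{lem}\label{lem:commute}
The action of $\cA$ on $\bH^\bullet(X,\Omega^\bullet)$ and on $\bH_0^\bullet(X,\Omega^\bullet)$ commutes with multiplication by $\omega$.
\end{lem}
\begin{proof}
It is enough to consider a basis element $[Z]$. By (R3) and the projection formula,
\[
p_{2*}p_1^*(\omega \wedge \alpha) = p_{2*}(p_2^*\omega \wedge p_1^*\alpha) = \omega \wedge p_{2*}p_1^*\alpha .
\]
This computation takes place among the complexes $R\pi_*\Omega^r_X$ on $V$, so it applies with or without supports.
\end{proof}

For an element of $K(p)$ or $\cK(p)$ of weight $w$, define its \emph{excess} to be
\[
w + (n-p)\,l .
\]
This gives a grading on $K$ and on $\cK$ that is preserved by $\partial_0$, by $\iota$, and by $\cA$. Multiplication by $x_i$ raises the excess by $w_i$, and multiplication by $dx_i$ raises it by $w_i - l$.

\begin{prop}\label{prop:excess}
The cohomology of $\partial_0$ has the following properties.
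\begin{enumerate}
\item $\bH^\bullet(K,\partial_0)$ lies in excess ${}\ge 0$. Its part of excess $0$ lies in cohomological degree $0$, and it is isomorphic to $\bH^\bullet(X)$.
\item $\bH^\bullet(\cK,\partial_0)$ lies in excess ${}\le 0$ and in cohomological degrees ${}\ge 0$. Its part of excess $0$ lies in cohomological degree $0$, and it is isomorphic to $\bH_0^\bullet(X)$.
\end{enumerate}
These isomorphisms are $\cA$-linear, and they identify the map induced by $\iota$ in excess $0$ with the map that forgets supports.
\end{prop}
\begin{proof}
Only $0 \le p \le 2n$ contributes. Put $r = 2n - p$. Multiplication by $\omega^{|n-p|}$ is an isomorphism between the bundles $\Omega^p$ and $\Omega^r$, from the one of lower degree to the one of higher degree. In either case, a section of $\Omega^p$ of weight $w$ corresponds to a section of $\Omega^r$ of weight $w + (n-p)l$. Together with~\eqref{eqn:kcoh}, this gives isomorphisms
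\[
\bH^k(K(p)) \simeq \bH^{r+k}(X,\Omega^r),
\qquad
\bH^k(\cK(p)) \simeq \bH^{r+k}_0(X,\Omega^r)
\]
that carry excess to weight. They commute with forgetting supports, and they are $\cA$-linear by Lemma~\ref{lem:commute}.

The assertions about excess now follow from Lemma~\ref{lem:weights}, Corollary~\ref{cor:dual}, and Proposition~\ref{prop:zero}. The vanishing of $\bH^k(\cK(p))$ for $k < 0$ follows from~\eqref{eqn:kcoh} and the last part of Corollary~\ref{cor:dual}.
\end{proof}

\section{The Koszul Complex of a Covector}
\label{sect:koszul}

From now on, assume that $w_i > l$ for all $i$. Choose a covector $c = \sum_i c_i\,dx_i$ at $0$ that lies on no component of the characteristic variety of $\bA$ other than $T^*_0V$. On $K$ and on $\cK$, consider the differential
\[
\partial = \partial_0 - c \wedge {}.
\]
Then $(K,\partial)$ is the Koszul complex of $\gr\cM$ for the sequence $\xi_1 - c_1, \ldots, \xi_N - c_N$, and $(\cK,\partial)$ computes its local cohomology at $\fm$. Unless another differential is indicated, cohomology is now taken with respect to $\partial$.

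The operator $c \wedge {}$ raises $p$ by $1$. By our assumption on the weights, it strictly raises the excess. So the elements of excess ${}\ge a$ form subcomplexes $K_{\ge a} \subset K$ and $\cK_{\ge a} \subset \cK$. On the quotients $K_{\ge 0}/K_{\ge 1}$ and $\cK_{\ge 0}/\cK_{\ge 1}$, the differential $\partial$ agrees with $\partial_0$.

\begin{lem}\label{lem:perturb}
Let $D$ be one of the complexes $K$, $\cK$, $K_{\ge a}$, $\cK_{\ge a}$, $K/K_{\ge a}$, $\cK/\cK_{\ge a}$. If $\bH^k(D,\partial_0) = 0$, then $\bH^k(D,\partial) = 0$.
\end{lem}
\begin{proof}
Let $z$ be a nonzero $\partial$-cycle of degree $k$. Let $z_p$ be its nonzero component with $p$ minimal. Then $\partial_0 z_p = 0$, so $z_p = \partial_0 u$ for some $u \in D(p)$. The cycle $z - \partial u$ has components only in $D(p')$ with $p' > p$. By~\eqref{eqn:bounded}, repeating this step finitely many times reduces $z$ to zero.
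\end{proof}

\begin{prop}\label{prop:morse}
Put $M = \bH^0(\cK)$. Then $\iota$ gives a decomposition $\bH^0(K) = M \oplus M'$, where $M$ is finite-dimensional and $\fm M' = M'$. For every idempotent $\varepsilon \in \cA$, we have $\dim \varepsilon M = m_0(\varepsilon\bA)$.
\end{prop}
\begin{proof}
Each $\bH^k(K)$ is a finitely generated $\C[V]$-module. It is supported on the set of $x$ such that $(x,c)$ lies in the characteristic variety. By the choice of $c$, this set contains no point near $0$ other than possibly $0$ itself. So $\bH^k(K)$ is the direct sum of its localization $\bH^k(K)_\fm$, which has finite length, and a module whose support does not contain $0$. The latter has no local cohomology at $\fm$. It follows that $\iota$ identifies $\bH^k(\cK)$ with $\bH^k(K)_\fm$, which proves the first assertion.

These groups vanish for $k > 0$, because $K$ lies in degrees ${}\le 0$. They vanish for $k < 0$ by Proposition~\ref{prop:excess}(2) and Lemma~\ref{lem:perturb}. Hence $\dim \varepsilon M$ is the Euler characteristic at $(0,c)$ of the Koszul complex of $\varepsilon\gr\cM$.

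By Serre's formula, this Euler characteristic is the intersection multiplicity at $(0,c)$ of the cycle of $\varepsilon\gr\cM$ with the subspace $\{\xi = c\}$. The module $\varepsilon\gr\cM$ is the associated graded of a good filtration on $\varepsilon\cM$. So near $(0,c)$ its cycle is $m_0(\varepsilon\bA)\,[T_0^*V]$. Since $T^*_0V$ meets $\{\xi = c\}$ transversally, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Part~(1) is contained in Proposition~\ref{prop:morse}. We now construct $\rho$ and $\sigma$.

By Proposition~\ref{prop:excess}(1) and Lemma~\ref{lem:perturb}, the complex $K/K_{\ge 0}$ is acyclic. We thus obtain a map
\[
\tilde\rho: \bH^0(K) \simeq \bH^0(K_{\ge 0}) \to \bH^0(K_{\ge 0}/K_{\ge 1}) \simeq \bH^\bullet(X).
\]
It is surjective, because $K_{\ge 1}$ has no term in degree $1$. It is $\C[V]$-linear, and its target is annihilated by $\fm$. It therefore vanishes on $M' = \fm M'$, and its restriction $\rho$ to $M$ is still surjective.

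By Proposition~\ref{prop:excess}(2) and Lemma~\ref{lem:perturb}, the complex $\cK_{\ge 1}$ is acyclic, and $\bH^{-1}(\cK/\cK_{\ge 0}) = 0$. So there is an injective map
\[
\sigma: \bH^\bullet_0(X) \simeq \bH^0(\cK_{\ge 0}/\cK_{\ge 1}) \simeq \bH^0(\cK_{\ge 0}) \to \bH^0(\cK) = M.
\]
Both maps are $\cA$-linear. Since $\iota$ preserves excess, $\rho\sigma$ is the map induced by $\iota$ from $\bH^0(\cK_{\ge 0}/\cK_{\ge 1})$ to $\bH^0(K_{\ge 0}/K_{\ge 1})$. By Proposition~\ref{prop:excess}, this is the map that forgets supports. Part~(2) is proved.

For the last assertion, write $F = \varepsilon\bA$, and let $i$ be the inclusion of $0$ in $V$. Up to a shift by $2n$, we have $\varepsilon\bH_0^\bullet(X) = \bH^\bullet(i^!F)$. Since $\Gm$ contracts $V$ to $0$, we also have $\varepsilon\bH^\bullet(X) = \bH^\bullet(i^*F)$.

The sheaf $F$ is a sum of intersection complexes with supports of positive dimension. So $i^!F$ lies in strictly positive degrees, and $i^*F$ lies in strictly negative degrees. The map that forgets supports preserves degrees, so $\rho\sigma$ vanishes on $\varepsilon\bH_0^\bullet(X)$. Hence
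\[
m_0(F) = \dim \varepsilon M \ge \dim \bH^\bullet(i^!F) + \dim \bH^\bullet(i^*F).
\]
The stalk and costalk of an algebraically constructible complex have the same Euler characteristic. Here both lie in even degrees, by Proposition~\ref{prop:zero}. The two terms on the right are therefore equal.
\end{proof}

\begin{rmk}
The strict inequality $w_i > l$ cannot be weakened. For $T^*\mathbb{P}^1 \to \mathfrak{sl}_2$, all the $w_i$ equal $l$. The constant perverse sheaf on the image has a one-dimensional stalk at $0$, and its multiplicity $m_0$ is $1$.
\end{rmk}

\section{Green Functions}
\label{sect:green}

We return to the nilpotent cone. Let $L$ be a Levi subgroup with Lie algebra $\fl$, and suppose that $e$ is distinguished in $\fl$. Let $\cO_L$ be the $L$-orbit of $e$, and let $M^L_e$ be the analogue of $M_e$ for $L$. By the induction theorem of Alvis and Lusztig~\cite{lus:ind}, there is an isomorphism of ungraded representations
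\begin{equation}\label{eqn:induction}
\bH^\bullet(\cB_x) \simeq \Ind_{W_L}^W \bH^\bullet(\cB^L_x)
\qquad\text{for all $x \in \cN \cap \fl$.}
\end{equation}
The following reduction uses the torus argument of~\cite{em}.

\begin{lem}\label{lem:levi}
We have $M_e \simeq \Ind_{W_L}^W M_e^L$.
\end{lem}
\begin{proof}
Let $T_L$ be the connected center of $L$. Choose the $\mathfrak{sl}_2$-triple inside $\fl$. Then $T_L$ acts on $S$, and its fixed locus $S \cap \fl$ is the Slodowy slice for $L$. Using an invariant form, identify the conormal space to $\cO$ at $e$ with $\fg_e$.

The nondegenerate covectors form a dense open subset $U \subset \fg_e$ that is stable under the centralizer $G_e$. If $z \in \mathrm{Lie}(T_L)$ has centralizer $\fl$, then $[\fg_e,z] + \fl_e = \fg_e$. Hence $\Ad(G_e)\fl_e$ is dense in $\fg_e$, and $U$ meets $\fl_e$. We may thus choose $y \in \fl_e$ that is nondegenerate both for $\cO$ and for $\cO_L$.

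The function $x \mapsto \langle y, x - e\rangle$ on $S$ is $T_L$-invariant. Form the complex link $\mathcal{L}$ from this function and from a ball invariant under the maximal compact subgroup of $T_L$. That compact torus then acts on $\mathcal{L}$, and its fixed set $\mathcal{L} \cap \fl$ is a complex link for $\cO_L$. Euler integrals of invariant constructible functions localize to the fixed set. So~\eqref{eqn:link} and~\eqref{eqn:stalk} give
\[
m_\cO(\IC_\chi) = P_{\chi,e}(1) - \int_{\mathcal{L} \cap \fl} P_{\chi,x}(1)\, d\!\eul(x).
\]
By~\eqref{eqn:induction}, for $x \in \cN \cap \fl$ we have
\[
P_{\chi,x}(1) = \sum_{\psi \in \Irr(W_L)} \dim\Hom_{W_L}(V_\psi,V_\chi)\, P^L_{\psi,x}(1).
\]
Substitute this and apply~\eqref{eqn:link} for $L$. We obtain
\[
m_\cO(\IC_\chi) = \sum_{\psi} \dim\Hom_{W_L}(V_\psi,V_\chi)\, m_{\cO_L}(\IC_\psi),
\]
which is the assertion, by Frobenius reciprocity.
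\end{proof}

For $e = 0$, the lemma shows that $M_0$ is the regular representation. This is the agreement with the rank of $\Phi$ mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:levi} and~\eqref{eqn:induction}, we may assume that $L = G$. Passing to the derived subgroup, we may also assume that $G$ is semisimple. By~\eqref{eqn:dist}, Theorem~\ref{thm:general} then applies to the map $X \to S$ of Section~\ref{subsect:springer}. The perverse sheaf $F = \IC_\chi|_S[-\dim\cO]$ is a direct summand of $\bA$.

Suppose that the support of $\IC_\chi$ is not $\overline{\cO}$. Since $S$ is transverse to the orbits, $F$ has no nonzero summand supported at $e$. Theorem~\ref{thm:general}, together with~\eqref{eqn:link} and~\eqref{eqn:stalk}, gives~\eqref{eqn:double}. Since $V_\chi$ does not occur in $\bH^{2d}(\cB_e)$, its multiplicity in~\eqref{eqn:main} is exactly $2P_{\chi,e}(1)$.

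If the support of $\IC_\chi$ is $\overline{\cO}$, then $F$ is a skyscraper sheaf and $m_\cO(\IC_\chi) = P_{\chi,e}(1)$. In this case $V_\chi$ occurs only in $\bH^{2d}(\cB_e)$, so its multiplicity in~\eqref{eqn:main} is $P_{\chi,e}(1)$.
\end{proof}

\begin{prop}\label{prop:sharp}
If $d \le 1$, then $M_e$ is isomorphic to~\eqref{eqn:main}.
\end{prop}
\begin{proof}
As before, we may assume that $e$ is distinguished in a semisimple $\fg$. If $d = 0$, then $e$ is regular, and both representations are the trivial one.

Suppose that $d = 1$. The only $\IC_\chi$ whose support strictly contains $\overline{\cO}$ is the constant perverse sheaf, so we must show that its multiplicity along $\cO$ is $2$. The element $e$ is subregular in one simple factor and regular in the others. That factor is not of type $A$ or $B$, because $e$ is distinguished. So $S \cap \cN$ is a simple surface singularity of type $D$ or $E$~\cite{slo}.

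Such a surface has an equation $z^2 + g(x,y) = 0$, with $g$ of order exactly $3$. A generic hyperplane section is thus an ordinary cusp, of Milnor number $2$. The complex link has Euler characteristic $-1$, and~\eqref{eqn:link} gives multiplicity $2$.
\end{proof}

\begin{rmk}
Equality can fail when $d \ge 2$. Let $\fg$ be a sum of two simple algebras, and let $e$ be subregular and distinguished in each. Characteristic cycles are multiplicative under external products, so the constant sheaf has multiplicity $4$ along $\cO$. The bound~\eqref{eqn:double} gives only $2$.
\end{rmk}

We can now say exactly how far the type $A$ formula of~\cite{em} extends.

\begin{cor}
For all $\chi$ and $e$, we have $m_\cO(\IC_\chi) \ge P_{\chi,e}(1)$. For a given $e$, equality holds for all $\chi$ if and only if $e$ is regular in a Levi subalgebra. Equality holds for all $\chi$ and all $e$ if and only if every simple factor of $\fg$ has type $A_k$, $B_2$, or $B_3$.
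\end{cor}
\begin{proof}
The inequality comes from the first summand of~\eqref{eqn:main}. The second summand is nonzero exactly when $d > 0$, and Proposition~\ref{prop:sharp} gives equality when $d = 0$.

In types $A_k$, $B_2$, and $B_3$, every distinguished nilpotent element of a Levi subalgebra is regular in it. Every other simple Lie algebra has a Levi subalgebra of type $B_4$, $C_3$, $D_4$, or $G_2$. Each of these has a nonregular distinguished orbit, namely $(5,3,1)$, $(4,2)$, $(5,3)$, and $G_2(a_1)$, respectively.
\end{proof}

\begin{cor}
Let $\cO \subset \overline{\cO'}$ be a minimal degeneration, with $\cO$ distinguished. Then the local Euler obstruction at $e \in \cO$ satisfies
\[
\Eu_{\overline{\cO'}}(e) \le -\dim \bH^\bullet\bigl(\IC(\cO',\C)_e\bigr) < 0.
\]
\end{cor}
\begin{proof}
The sheaf $\IC(\cO',\C)$ equals $\IC_\chi$ for some $\chi$. Near $e$, its support consists of the two orbits $\cO$ and $\cO'$, both of even dimension. Kashiwara's local index formula (see~\cite{gin:cv}) therefore reads
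\[
P_{\chi,e}(1) = \Eu_{\overline{\cO'}}(e) + m_\cO(\IC_\chi).
\]
The stalk at $e$ is nonzero, so the result follows from~\eqref{eqn:double}.
\end{proof}

\end{document}
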